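\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ess}{_{\mathrm{ess}}}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

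\begin{document}
\title{Free graph algebras as quantum metric spaces:\\ a sharp criterion and convergence of the canonical spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free loop algebra $\cS_0$ of a vertex-weighted pointed graph $(\Gamma,\mu,v_0)$ carries a spectral triple given by the number operator $N$. We prove that the seminorm $\|[N,\cdot\,]\|$ makes $\cS_0$ a compact quantum metric space if and only if $\mu(v)\dist(v_0,v)^2\to\infty$.

We then show that along a locally uniformly convergent sequence of such graphs, these spaces converge in quantum Gromov-Hausdorff distance if and only if the same condition holds uniformly. In that case the spectral triples converge in the spectral propinquity. This answers a question of Aguilar, Hartglass and Penneys, who proved convergence for a modified Lip-norm when the basepoints have minimal weight.

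In particular, the canonical spectral triples of the Guionnet-Jones-Shlyakhtenko $\rm C^*$-algebras depend continuously on the weighted principal graph.
\end{abstract}
\maketitle

\section{Introduction}

A spectral triple induces a distance between the states of its $\rm C^*$-algebra \cite{Con89}. When this distance metrizes the weak-$*$ topology, one has a compact quantum metric space in the sense of Rieffel, and such spaces can be compared using his quantum Gromov-Hausdorff distance \cite{Rie04}. Latr\'emoli\`ere's spectral propinquity \cite{Lat22} is a finer distance, which also takes into account the product, the Hilbert space and the Dirac operator.

This article concerns the spectral triples attached to graphs by Aguilar, Hartglass and Penneys \cite{AHP22}. Let $\Gamma$ be a connected, locally finite, undirected graph with basepoint $v_0$, and let $\mu$ be a positive weighting of its vertices with $\mu(v_0)=1$. We call this data a \emph{weighted pointed graph}, and we write $|v|=\dist(v_0,v)$. The \emph{free loop algebra} $\cS_0=\cS_0(\Gamma,\mu)$ is the corner at $v_0$ of the free graph algebra of \cite{HP17,Har17}. It is the closure of a polynomial algebra $A$ spanned by the loops at $v_0$, and these loops form an orthonormal basis of $\cH=L^2(\cS_0,\tr)$. The number operator $N$ multiplies a loop by its length. The \emph{canonical seminorm} is
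\[
L(x)=\|[N,x]\|_{B(\cH)}.
\]

Assuming that $\mu\geq1$, it is shown in \cite{AHP22} that $L$ is a Lip-norm, by checking the Haagerup-type inequality of Ozawa and Rieffel \cite{OR05}. That inequality fails when $\inf\mu=0$. Our first theorem decides the question for all graphs and all weights.

\begin{thmalpha}\label{thm:A}
For a weighted pointed graph, the following are equivalent.
\begin{enumerate}[(1)]
\item $L$ is a Lip-norm on $A$, so that $(\cS_0,A,L)$ is a compact quantum metric space.
\item $L$ is a Lip-norm on its maximal domain, so that $(\cS_0,\cH,N)$ is a metric spectral triple.
\item Either $\Gamma$ is finite, or
\begin{equation}\label{eq:star}
\mu(v)\,|v|^2\longrightarrow\infty\qquad\text{as }|v|\to\infty. \tag{$*$}
\end{equation}
\end{enumerate}
When they hold, every self-adjoint $x\in\cS_0$ with $L(x)\leq1$ is a norm limit of self-adjoint elements $y\in A$ with $L(y)\leq1$.
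\end{thmalpha}

We regard \eqref{eq:star} as vacuously true for finite graphs. Now suppose that a sequence of weighted pointed graphs converges \emph{locally uniformly}: balls of each radius eventually agree, and the weights converge pointwise. Aguilar, Hartglass and Penneys asked whether the corresponding quantum metric spaces converge. They proved this, for weights $\geq1$, after replacing $L$ by a larger Lip-norm built from the homogeneous subspaces of $A$, and they left the question for $L$ itself open. Our second theorem answers it.

\begin{thmalpha}\label{thm:B}
Let $(\Gamma_n,\mu_n)\to(\Gamma,\mu)$ locally uniformly, where all these graphs satisfy \eqref{eq:star}. The following are equivalent.
\begin{enumerate}[(1)]
\item $(\cS_0(\Gamma_n,\mu_n),A(\Gamma_n,\mu_n),L)\to(\cS_0(\Gamma,\mu),A(\Gamma,\mu),L)$ in quantum Gromov-Hausdorff distance.
\item $(\cS_0(\Gamma_n,\mu_n),\cH,N)\to(\cS_0(\Gamma,\mu),\cH,N)$ in the spectral propinquity.
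\item Condition \eqref{eq:star} holds uniformly, that is,
\[
\lim_{R\to\infty}\inf\{\mu_n(v)|v|^2 : n\geq1,\ v\in\Gamma_n,\ |v|\geq R\}=\infty.
\]
\end{enumerate}
In particular, (1) and (2) hold whenever all the weights are at least $1$.
\end{thmalpha}

Neither theorem assumes that the algebras are simple.

The closest result we know is due to Klisse and Perovi\'c \cite{KP25}. They use Schur multipliers to prove that the canonical quantum metrics on hyperbolic right-angled Hecke algebras converge in the propinquity as $q\to1$. Jekel and Landry \cite{JL26} construct quantum metrics on $q$-Gaussian algebras, both from the Ozawa-Rieffel inequality and by semigroup regularization. Klisse \cite{Kli26} has found word-length triples on groups which are not metric. The comparison of polynomial and maximal Lip-norms also arises for the Podle\'s spheres \cite{AKK22}.

Radial multipliers do not immediately settle our problem. The commutator $[N,x]$ has one block for each vertex $w$, acting on the paths from $v_0$ to $w$. The seminorm $L$ sees only the block at $v_0$, whereas a multiplier mixes all the blocks. We reach the other blocks by testing against paths which end with many back-and-forth steps. In \S\ref{sec:cqms} this gives a propagation estimate which is independent of the graph and of the weights. An iteration modeled on De Giorgi's \cite{DG57} then takes the place of the Haagerup-type inequality. In \S\ref{sec:core}, the same test vectors let us cut down to a finite subgraph, where we control the other blocks modulo compact operators. Theorem \ref{thm:B} is proved in \S\ref{sec:conv}.

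\subsection*{Application to subfactor theory}
The Guionnet-Jones-Shlyakhtenko (GJS) $\rm C^*$-algebra of a factor planar algebra \cite{GJS10,HP14} is the free loop algebra of its principal graph, weighted by quantum dimensions. These weights are at least $1$, so we obtain the following.

\begin{coralpha}\label{cor:C}
If the weighted principal graphs of a sequence of factor planar algebras converge locally uniformly to that of a factor planar algebra, then the canonical spectral triples of the GJS $\rm C^*$-algebras converge in the spectral propinquity. In particular, the spectral triple of the Temperley-Lieb-Jones planar algebra is a continuous function of the loop parameter on $\{2\cos(\pi/n):n\geq3\}\cup[2,\infty)$.
\end{coralpha}

\section{Background}

\subsection{Compact quantum metric spaces}

Let $\cA$ be a unital $\rm C^*$-algebra. Let $L$ be a seminorm on a dense unital subspace of $\cA_{\rm sa}$ which vanishes exactly on the scalars. It is a \emph{Lip-norm} if
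\[
\rho_L(\phi,\psi)=\sup\{|\phi(a)-\psi(a)|:L(a)\leq1\}
\]
metrizes the weak-$*$ topology on the state space. For any fixed state $\phi$, this holds if and only if $\{a:L(a)\leq1,\ \phi(a)=0\}$ is totally bounded in norm \cite[Prop.~1.3]{OR05}.

Given two such spaces, consider the Lip-norms on the direct sum of their domains which have the given Lip-norms as quotients. The \emph{quantum Gromov-Hausdorff distance} $\dist_q$ is the infimum, over these, of the Hausdorff distance between the two state spaces \cite{Rie04}.

\subsection{The spectral propinquity}

A spectral triple $(\cA,\cH,D)$ is \emph{metric} if $L_D=\|[D,\cdot\,]\|$ is a Lip-norm on its maximal domain. This domain consists of the self-adjoint elements which preserve $\operatorname{dom}D$ and have bounded commutator with $D$. The seminorm $L_D$ is lower semicontinuous and Leibniz. We write $\|\xi\|_D=\|\xi\|+\|D\xi\|$.

We recall the spectral propinquity $\Lambda^{\rm spec}$ from \cite{Lat22,Lat24}, in the form summarized in \cite[\S1]{FL25}. A \emph{tunnel} between metric spectral triples $(\cA_j,\cH_j,D_j)$, $j=1,2$, is a $\rm C^*$-correspondence between two Leibniz quantum metric spaces $(\mathcal D,\mathsf T)$ and $(\mathcal C,\mathsf Q)$. The correspondence carries a densely defined norm $\mathsf{TN}$ which dominates the module norm, has compact unit ball, and satisfies
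\begin{equation}\label{eq:leibniz}
\mathsf{TN}(a\omega)\leq(\|a\|+\mathsf T(a))\mathsf{TN}(\omega),
\qquad
\mathsf Q(\langle\omega,\omega'\rangle)\leq2\,\mathsf{TN}(\omega)\mathsf{TN}(\omega').
\end{equation}
For each $j$, the tunnel comes with compatible quotient maps onto $(\cA_j,L_{D_j})$, $(\cH_j,\|\cdot\|_{D_j})$ and $\mathbb C$. Its \emph{extent} is the largest Hausdorff distance between the state space of $\mathcal D$ or $\mathcal C$ and that of one of these quotients.

Then $\Lambda^{\rm spec}$ is the infimum of the $\delta>0$ for which there is a tunnel of extent less than $\delta$ with the following property. Each vector in one of the unit balls of the norms $\|\cdot\|_{D_j}$ belongs to a pair $(\xi_1,\xi_2)$ from these balls such that
\begin{equation}\label{eq:sep}
|\langle e^{itD_1}\xi_1,\omega_1\rangle-\langle e^{itD_2}\xi_2,\omega_2\rangle|\leq\delta
\qquad(0\leq t\leq1/\delta)
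\end{equation}
whenever $\omega_1,\omega_2$ are the images of an element $\omega$ with $\mathsf{TN}(\omega)\leq1$.

The next lemma uses a standard tunnel, taken from \cite[\S3]{FL25}.

\begin{lem}\label{lem:tunnel}
Let $(\cA_j,\cH_j,D_j)$, $j=1,2$, be metric spectral triples, with $\cH_j\subset\widetilde\cH$. Suppose that the action of $\cA_j$ extends to a faithful unital action on $\widetilde\cH$, and that both groups $e^{itD_j}$ are restrictions of one unitary group on $\widetilde\cH$. Suppose that the unit balls of the $L_{D_j}$ are at Hausdorff distance less than $\delta$ in $B(\widetilde\cH)$, and that those of the $\|\cdot\|_{D_j}$ are at Hausdorff distance less than $\delta$ in $\widetilde\cH$. Then $\Lambda^{\rm spec}\leq2\delta$ and $\dist_q\leq\delta$.

The second bound persists if each $L_{D_j}$ is restricted to a unital subspace which meets its unit ball in a norm dense subset.
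\end{lem}

\begin{proof}
On $\cA_1\oplus\cA_2$, $\cH_1\oplus\cH_2$ and $\mathbb C^2$, set
\begin{gather*}
\mathsf T(a_1,a_2)=\max\{L_{D_1}(a_1),L_{D_2}(a_2),\delta^{-1}\|a_1-a_2\|\},\\
\mathsf{TN}(\xi_1,\xi_2)=\max\{\|\xi_1\|_{D_1},\|\xi_2\|_{D_2},\delta^{-1}\|\xi_1-\xi_2\|\},
\qquad
\mathsf Q(z_1,z_2)=\delta^{-1}|z_1-z_2|.
\end{gather*}
By the total boundedness criterion, $\mathsf T$ is a Lip-norm. The Leibniz inequalities follow from $a_1\xi_1-a_2\xi_2=a_1(\xi_1-\xi_2)+(a_1-a_2)\xi_2$ and its analogues for products and inner products. The hypotheses on the unit balls make the coordinate maps quotient maps, also after the restriction in the last assertion.

Extend a state of $\cA_1$ to $B(\widetilde\cH)$ and restrict it to $\cA_2$. This moves it by at most $\delta$ for $\rho_{\mathsf T}$, and the same holds in the other direction. So $\dist_q\leq\delta$, and by convexity the extent is at most $\delta$. Finally, the left side of \eqref{eq:sep} is at most $\|\xi_1-\xi_2\|+\|\omega_1-\omega_2\|$ for all $t$.
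\end{proof}

\subsection{Free graph algebras}

Loops and multiple edges are allowed in $\Gamma$. An edge with distinct endpoints gives two oriented edges $\e,\e\op$, and a loop gives one oriented edge $\e=\e\op$. We write $s$ and $t$ for source and target, $|\rho|$ for the length of a path, and $\rho\op$ for its reverse. Let $\Pi$ be the set of paths starting at $v_0$, and let $\Pi_0\subset\Pi$ be the set of loops. Put
\[
\cF=\ell^2(\Pi)=\bigoplus_w\cF_w,\qquad \cH=\cF_{v_0}=\ell^2(\Pi_0),
\]
where $\cF_w$ is spanned by the paths ending at $w$. Let $q_w$ be the projection onto $\cF_w$. The operator $N\rho=|\rho|\rho$ acts on all of $\cF$, and $P_k$, $P_{\geq M}$, etc.\ denote its spectral projections.

For $\rho,\tau\in\Pi$ with the same target, $\ell(\rho)\ell(\tau)^*$ is the partial isometry $\tau\omega\mapsto\rho\omega$. The \emph{Wick word} of $\sigma\in\Pi_0$ is
\begin{equation}\label{eq:wick}
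Y_\sigma=\sum_{\sigma=\rho\tau\op}\mu(t(\rho))^{-1/2}\,\ell(\rho)\ell(\tau)^*.
\end{equation}
We use the following facts, valid for all weights \cite{HP17,Har17}; see also \cite[\S3.1]{AHP22}. The Wick words span a $*$-algebra $A$, with $Y_\sigma^*=Y_{\sigma\op}$, whose closure in $B(\cF)$ is $\cS_0$. The trivial path $v_0$ defines a faithful trace $\tr$, with GNS space $\cH$. In particular, $x\in\cS_0$ has the same norm on $\cF$ as on $\cH$.

We write $\widehat x=xv_0$, so that $\widehat{Y_\sigma}=\sigma$, and we let $A_k$ be the span of the $Y_\sigma$ with $|\sigma|\leq k$. Finally, put
\[
m_k=m_k(\Gamma,\mu)=\max_{|v|\leq k}\mu(v)^{-1/2}.
\]
Condition \eqref{eq:star} is equivalent to $m_k=o(k)$.

\section{Free loop algebras and compact quantum metric spaces}\label{sec:cqms}

\subsection{Formal sums of Wick words}

We work with matrices indexed by $\Pi\times\Pi$, which need not be bounded. Identities between them are meant entrywise. A matrix $S$ is \emph{block diagonal} if it commutes with all the $q_w$, and $S_w$ then denotes its block on $\cF_w$. It has \emph{propagation $<d$} if $P_iSP_j=0$ for $|i-j|\geq d$. A matrix of finite propagation has finite rows and columns, so it can be multiplied with any matrix.

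Let $r_\e\colon\cF_{s(\e)}\to\cF_{t(\e)}$ be the isometry $\rho\mapsto\rho\e$, extended by zero, and define $r_\zeta$ similarly for a path $\zeta$. For block diagonal $S$ put $\Theta(S)=\sum_\e r_\e Sr_\e^*$. This is a direct sum of copies of blocks of $S$, together with $0$ on the trivial path. So $\Theta$ is a $*$-endomorphism of the bounded block diagonal operators.

For a function $b\colon\Pi_0\to\mathbb C$, define block diagonal matrices
\[
g_b(\rho,\tau)=\mu(t(\rho))^{-1/2}b(\rho\tau\op),\qquad
Y_b=\sum_{n\geq0}\Theta^n(g_b),\qquad G_b=[N,g_b],\qquad T_b=[N,Y_b].
\]
By \eqref{eq:wick}, $Y_b$ is the matrix of $\sum_\sigma b(\sigma)Y_\sigma$. By continuity, every $x\in\cS_0$ has matrix $Y_{\widehat x}$. We set
\[
L(b)=\|(T_b)_{v_0}\|\in[0,\infty].
\]
Then $L(\widehat x)=L(x)$, and this is finite for self-adjoint $x$ exactly on the maximal domain. We call $b$ \emph{hermitian} if $b(\sigma\op)=\overline{b(\sigma)}$. Directly from the definitions,
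\begin{gather}
Y_b=g_b+\Theta(Y_b),\qquad T_b=G_b+\Theta(T_b),\qquad \|Nb\|_2=\|T_bv_0\|\leq L(b),\label{eq:rec}\\
P_kY_{P_ib}P_j=\Theta^n(P_{k-n}\,g_b\,P_{j-n})\qquad\text{if } i=j+k-2n,\label{eq:block}\\
\|P_kg_bP_j\|\leq\|P_kg_bP_j\|_{\rm HS}\leq m_{j+k}\|P_{j+k}b\|_2.\label{eq:HS}
\end{gather}
The left side of \eqref{eq:block} vanishes if there is no such integer $n$ with $0\leq n\leq\min(j,k)$. The operators $\Theta^n(P_kg_bP_j)$, $n\geq0$, have orthogonal domains and orthogonal ranges. Hence
\begin{equation}\label{eq:crude}
L(b)\leq\sum_{j,k}|k-j|\,\|P_kg_bP_j\|\leq\sum_i i(i+1)m_i\|P_ib\|_2.
\end{equation}

Up to a scalar, right multiplication by an edge is the operator
\[
R_\e=\mu(t(\e))^{1/2}r_\e+\mu(s(\e))^{1/2}r_{\e\op}^*,\qquad R_\e^*=R_{\e\op}.
\]
The following is a form of Voiculescu's observation that commutators with a dual system are free difference quotients \cite{Voi98}.

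\begin{lem}\label{lem:right}
We have $[Y_b,R_\e]=0$. If $L(b)<\infty$, then $[T_b,R_\e]$ is Hilbert-Schmidt.
\end{lem}

\begin{proof}
Let $H(\rho,\tau)=b(\rho\,\e\op\tau\op)$ for $t(\rho)=t(\e)$ and $t(\tau)=s(\e)$. By \eqref{eq:rec},
\[
\mu(t(\e))^{1/2}[Y_b,r_\e]=\mu(t(\e))^{1/2}g_br_\e=H,\qquad
\mu(s(\e))^{1/2}[Y_b,r_{\e\op}^*]=-\mu(s(\e))^{1/2}r_{\e\op}^*g_b=-H.
\]
So $[Y_b,R_\e]=0$ and $[T_b,R_\e]=-[Y_b,[N,R_\e]]=-2H$. Moreover $\|H\|_{\rm HS}^2\leq\sum_\sigma|\sigma||b(\sigma)|^2\leq L(b)^2$.
\end{proof}

For a vertex $w\neq v_0$, with sums over the edges with source $w$, put
\[
\kappa_w=\sum_\e\frac{\mu(t(\e))}{\mu(w)},\qquad
\gamma_w=\sum_\e\Big(\frac{\mu(t(\e))}{\kappa_w\mu(w)}\Big)^{1/2}\e\e\op,\qquad
Z_w=\mu(w)^{-1/2}\sum_\e r_{\e\op}R_\e.
\]
Then $\gamma_w$ is a unit vector. Let $c_w$ be the isometry $\xi\mapsto\xi\gamma_w$ of $\cF_w$. Since $\sum_\e r_{\e\op}r_{\e\op}^*=q_w$, we have on $\cF_w$
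\begin{equation}\label{eq:Z}
Z_w=1+\kappa_w^{1/2}c_w,\qquad
\mu(w)^{-1}\sum_\e R_\e^*R_\e=Z_w^*Z_w=1+\kappa_w+\kappa_w^{1/2}(c_w+c_w^*).
\end{equation}

The next lemma gives access to the blocks of $T_b$ away from $v_0$.

\begin{lem}\label{lem:tail}
Let $L(b)<\infty$. Let $\gamma$ be a unit vector in the span of the loops $\e\e\op$ at a vertex $w$, and let $c\xi=\xi\gamma$. For finitely supported $\xi,\eta\in\cF_w$,
\[
\limsup_{j\to\infty}|\langle T_bc^j\xi,c^j\eta\rangle|\leq L(b)\|\xi\|\|\eta\|.
\]
\end{lem}

\begin{proof}
Fix a path $\zeta$ from $w$ to $v_0$. By \eqref{eq:rec},
\[
r_\zeta^*T_br_\zeta=(T_b)_w+\sum_{\zeta'}r_{\zeta'}^*G_br_{\zeta'},
\]
where $\zeta'$ runs over the nontrivial initial segments of $\zeta$. The left side has norm at most $L(b)$. For paths $\rho,\tau$ ending at $w$,
\[
|\langle G_br_{\zeta'}c^j\tau,r_{\zeta'}c^j\rho\rangle|\leq\big||\rho|-|\tau|\big|\,\mu(t(\zeta'))^{-1/2}\|P_{\geq4j}b\|_2,
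\]
which tends to $0$ as $j\to\infty$.
\end{proof}

\subsection{A propagation estimate}

\begin{prop}\label{prop:propagation}
There is a universal constant $C_0$ with the following property. Let $x\in\cS_0$ be self-adjoint with $L(x)<\infty$, and let $d>0$. Then, as operators on $\cF$, both $x$ and $g_{\widehat x}$ are within $C_0L(x)/d$ of block diagonal operators of propagation $<d$.
\end{prop}

\begin{proof}
Since $g_{\widehat x}=x-\Theta(x)$, it suffices to treat each block $x_w$. Fix a probability density $J$ on $\mathbb R$ with finite first moment whose Fourier transform vanishes off $(-1,1)$, and put $J_d(t)=dJ(dt)$. For $w=v_0$, the operator $\int e^{itN}x_{v_0}e^{-itN}J_d(t)\,dt$ is the required approximant.

Let $w\neq v_0$, $c=c_w$ and $\cK=\cF_w\ominus c\cF_w$. Since $c$ raises length by $2$, we have $\cF_w=\bigoplus_{n\geq0}c^n\cK$, and $\cK$ reduces $N$. Identify $\cF_w$ with $L^2([0,\pi],\cK)$ by
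\[
c^n\xi\mapsto\sqrt{2/\pi}\,\sin((n+1)\theta)\,\xi.
\]
Then $c+c^*$ is multiplication by $2\cos\theta$. It commutes with $x_w$ by Lemma \ref{lem:right} and \eqref{eq:Z}. So $x_w$ is multiplication by a bounded $B(\cK)$-valued function $F$, which we extend to an even function on the circle. In terms of its Fourier coefficients,
\begin{equation}\label{eq:TH}
\langle x\,c^n\xi,c^m\eta\rangle=\big\langle(\widehat F(m-n)-\widehat F(m+n+2))\xi,\eta\big\rangle\qquad(\xi,\eta\in\cK).
\end{equation}

Replace $m,n$ by $m+j,n+j$ and let $j\to\infty$. The second term of \eqref{eq:TH} disappears by the Riemann-Lebesgue lemma. So by Lemma \ref{lem:tail}, the matrix
\[
\big(2(m-n)\widehat F(m-n)+[N,\widehat F(m-n)]\big)_{m,n\geq0}
\]
has norm at most $L(x)$. By translation invariance the same holds with $m,n\in\mathbb Z$. This is the matrix of the commutator of $-2i\partial_\theta+N$ with $F$ on $L^2(\mathbb T,\cK)$. Define commuting isometric actions by
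\[
(\alpha^\pm_tF)(\theta)=e^{itN}F(\theta\pm2t)e^{-itN}.
\]
We have shown that $\|\alpha^+_tF-F\|_\infty\leq|t|L(x)$. As $F$ is even, the same bound holds for $\alpha^-_t$. Therefore the even function
\[
F_d=\iint\alpha^+_s\alpha^-_tF\;J_d(s)J_d(t)\,ds\,dt
\]
is within $2L(x)d^{-1}\int|t|J$ of $F$.

Moreover, $P_i\widehat{F_d}(l)P_j\neq0$ forces both $|i-j+2l|<d$ and $|i-j-2l|<d$, that is, $|i-j|+2|l|<d$. Both indices $l$ occurring in \eqref{eq:TH} satisfy $|l|\geq|m-n|$. Hence multiplication by $F_d$ on $\cF_w$ has propagation $<d$.
\end{proof}

\subsection{A Sobolev inequality}

For $x\in\cS_0$, let $x_k=Y_{P_k\widehat x}\in A$ be its homogeneous component of length $k$. (From now on a vertex subscript denotes a block and an integer subscript denotes a component.) Put
\[
\cE(x)=\sup_km_k\|x_k\|_2,\qquad \|x\|_*=\sup_{M>0}M\|P_{\geq M}\widehat x\|_2\leq L(x).
\]

\begin{lem}\label{lem:product}
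There is a universal constant $C_1$ with the following property. Let $\Lambda\geq1$, and let $x,y\in\cS_0$ be self-adjoint with $L(x),L(y)\leq\Lambda$ and $\|x\|_2,\|y\|_2\leq1$. If $\cE(x)\leq1/(C_1\Lambda^8)$, then
\[
\|xy\|_2\leq\tfrac1{16}(\|x\|_2+\|y\|_2),\qquad
\|xy\|_*\leq\tfrac18(\|x\|_*+\|y\|_*)+C_1\Lambda^4(\|x\|_2+\|y\|_2)^{1/2}.
\]
\end{lem}

\begin{proof}
We identify elements with their vectors in $\cH$, and $C$ denotes universal constants. We need two bounds on products of components. First, \eqref{eq:block} and \eqref{eq:HS} give
\begin{equation}\label{eq:near}
\|P_k(x_iy_j)\|_2\leq\cE(x)\|y_j\|_2.
\end{equation}
Second, for all $i\geq0$, $e\in\mathbb Z$ and $d>0$,
\begin{equation}\label{eq:far}
\sum_{k:\,|k-i|\geq d}\|P_k(x_iy_{k+e})\|_2^2\leq(C_0\Lambda/d)^2\|x_i\|_2^2.
\end{equation}
Indeed, the adjoint is an isometry of $L^2$ which preserves length, so $\|P_k(x_iy_{k+e})\|_2=\|P_k(y_{k+e}x_i)\|_2$. By \eqref{eq:block}, the last vector is either zero or equal to $\Theta^n(P_{k-n}g_{\widehat y}P_{i-n})\widehat{x_i}$, where $n=(i-e)/2$ does not depend on $k$. So \eqref{eq:far} follows from Proposition \ref{prop:propagation}.

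Fix $M\geq0$ and positive integers $D,D'$, and let $y'=P_{\geq M/2}\widehat y$. For $k\geq M$, write
\[
P_k(xy)=P_kxP_{<M/2}\widehat y+P_kxP_{\{|N-k|>D\}}y'+\sum_{\substack{|e|\leq D\\ k+e\geq M/2}}\ \sum_iP_k(x_iy_{k+e}).
\]
We estimate the $\ell^2$-norm over $k\geq M$ of each term.

The first term is absent if $M=0$. Otherwise it contributes at most $C\Lambda\|y\|_2/M$, by Proposition \ref{prop:propagation}.

The second term equals $P_k[N,x](k-N)^{-1}P_{\{|N-k|>D\}}y'$. It contributes at most
\[
\Lambda\Big(\sum_k\sum_{|j-k|>D}\frac{\|P_jy'\|_2^2}{(k-j)^2}\Big)^{1/2}\leq C\Lambda D^{-1/2}\|y'\|_2.
\]

We split the third term into three ranges of $i$.
\begin{itemize}
\item The range $|i-k|\leq D'$ contributes at most $CDD'\cE(x)\|y'\|_2$, by \eqref{eq:near}.
\item Consider $|i-k|>D'$ with $i\geq M/2$. Fix $e$ and $d=2^pD'$. For each $k$ there are at most $2d$ indices with $d<|i-k|\leq2d$. By Cauchy-Schwarz and \eqref{eq:far}, they contribute at most $C\Lambda d^{-1/2}\|P_{\geq M/2}\widehat x\|_2$. Summing over $p\geq0$ and $e$ gives $CD\Lambda D'^{-1/2}\|P_{\geq M/2}\widehat x\|_2$.
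\item The remaining indices have $i<M/2$, so they are absent if $M=0$. They satisfy $|k-i|\geq M/2$. By the triangle inequality and \eqref{eq:far}, they contribute at most $CD\Lambda M^{-1}\sum_i\|x_i\|_2$.
\end{itemize}
For $x\neq0$ and $K=\lceil1/\|x\|_2\rceil$, Cauchy-Schwarz and \eqref{eq:rec} give
\[
\sum_i\|x_i\|_2\leq(K+1)^{1/2}\|x\|_2+K^{-1/2}\Lambda\leq C\Lambda\|x\|_2^{1/2}.
\]

Now take $D$ to be a large constant times $\Lambda^2$, then $D'$ a large constant times $\Lambda^6$, and then $C_1$ large. We obtain
\[
\|P_{\geq M}\widehat{xy}\|_2\leq\tfrac1{16}\big(\|P_{\geq M/2}\widehat x\|_2+\|P_{\geq M/2}\widehat y\|_2\big)+C_1\Lambda^4M^{-1}(\|x\|_2+\|y\|_2)^{1/2},
\]
where the last term is absent for $M=0$. Both claims follow.
\end{proof}

\begin{thm}\label{thm:sobolev}
Let $f\colon\mathbb N\to(0,\infty)$ satisfy $f(k)=o(k)$, and let $\eta>0$. There is $\delta>0$ such that for every weighted pointed graph with $m_k\leq f(k)$ for all $k$, and every self-adjoint $x\in\cS_0$,
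\[
L(x)\leq1\ \text{ and }\ \|x\|_2\leq\delta\quad\Longrightarrow\quad\|x\|\leq\eta.
\]
\end{thm}

\begin{proof}
We may assume $\eta\leq1$, and by symmetry it suffices to show $x\leq\eta$. Fix a smooth nondecreasing function $\chi$ which is $0$ on $(-\infty,0]$, positive on $(0,\infty)$, and $1$ on $[1,\infty)$. For self-adjoint $a$ we have $L(e^{isa})\leq|s|L(a)$. Fourier inversion for $\chi'$ therefore gives $L(\chi(a))\leq C_\chi L(a)$. Put
\[
t_n=\eta\Big(1-\frac1{n+2}\Big),\qquad y^n=\chi\Big(\frac{x-t_n}{t_{n+1}-t_n}\Big)\qquad(n\geq0),
\]
where the superscript is an index. Then $y^ny^{n+1}=y^{n+1}$ and $0\leq y^{n+1}\leq y^n\leq1$. Also $L(y^n),L(y^{n+1})\leq\Lambda_n:=C(n+1)^2/\eta$ for a universal $C\geq1$. Let $U_n=\|y^n\|_2$ and $V_n=\|y^n\|_*$, so that $U_0\leq2\delta/\eta$ and $V_0\leq\Lambda_0$.

Suppose that
\begin{equation}\label{eq:small}
\cE(y^n)\leq1/(C_1\Lambda_n^8).
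\end{equation}
Then Lemma \ref{lem:product}, applied to $y^n$ and $y^{n+1}$, gives
\[
U_{n+1}\leq\tfrac18U_n,\qquad V_{n+1}\leq\tfrac17V_n+2C_1\Lambda_n^4U_n^{1/2}.
\]
Since $\Lambda_n$ grows polynomially and $U_0\leq1$, there is a constant $C_\eta$, depending only on $\eta$, with the following property: if \eqref{eq:small} holds at all indices below $n$, then $U_n\leq8^{-n}U_0$ and $V_n\leq C_\eta2^{-n}$.

For each $\lambda>0$ there is $W$ with $f(k)\leq W+\lambda k$ for all $k$. These bounds then give
\[
\cE(y^n)\leq WU_n+\lambda V_n\leq2^{-n}(2W\delta/\eta+\lambda C_\eta).
\]
Choose first $\lambda$ and then $\delta$ so that the last bracket is at most $\inf_n2^n/(C_1\Lambda_n^8)$, which is positive. By induction, \eqref{eq:small} holds for all $n$, and so $U_n\to0$. Since $0\leq\chi(x-\eta)\leq y^n$ and the trace is faithful, $\chi(x-\eta)=0$. Thus $x\leq\eta$.
\end{proof}

\subsection{Vertices of small weight}

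\begin{lem}\label{lem:bad}
There is a universal constant $C_2$ with the following property. Suppose $|v|=d\geq2$ and $\mu(v)^{-1/2}=m_d$. Then there is a self-adjoint $x\in A$ with
\[
\tr(x)=0,\qquad L(x)\leq C_2(m_2d+m_d),\qquad \dist(x,A_d)\geq m_d/2.
\]
\end{lem}

\begin{proof}
Let $\e_1\cdots\e_d$ be a geodesic from $v_0$ to $v$. Consider the loops of length $4$
\[
\alpha_0=\e_1\e_1\op\e_1\e_1\op,\quad \alpha_1=\e_1\e_2\e_2\op\e_1\op,\quad
\alpha'_0=\e_d\op\e_d\e_d\op\e_d,\quad \alpha'_1=\e_d\op\e_{d-1}\op\e_{d-1}\e_d.
\]
We write the same binary string at both ends of the geodesic:
\[
\beta=2^{-d/2}\sum_{s\in\{0,1\}^d}\alpha_{s_1}\cdots\alpha_{s_d}\;\e_1\cdots\e_d\;\alpha'_{s_1}\cdots\alpha'_{s_d}.
\]
This is a unit vector of length $9d$. Put $b=\beta\beta\op$, $x=Y_b$ and $g_j=P_jg_bP_{18d-j}$. Then $g_{18d-j}=g_j^*$ and $\|g_{9d}\|=m_d$. For $a\in A_d$, we have $P_{9d}g_{\widehat a}P_{9d}=0$. So $m_d\leq\|g_{b-\widehat a}\|\leq2\|x-a\|$, by \eqref{eq:rec}.

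For $j<9d$, the norm of $g_j$ equals that of the matrix $\mu(t(\rho))^{-1/2}\beta(\rho\omega)$, with rows indexed by the $\rho$ of length $j$ and columns by $\omega$. If $j\leq4d$, then $\omega$ determines $s$, while $\rho$ determines $\lfloor j/4\rfloor$ of its entries. So the rows have disjoint supports, and
\[
\|g_j\|\leq m_2\,2^{-\lfloor j/4\rfloor/2}.
\]
If $4d<j<9d$, then $\rho$ determines $s$, while $\omega$ determines at least $\lfloor(9d-j)/5\rfloor$ of its entries. So the columns have disjoint supports, and
\[
\|g_j\|\leq m_d\,2^{-\lfloor(9d-j)/5\rfloor/2}.
\]
By \eqref{eq:crude}, $L(x)\leq4\sum_{j<9d}(9d-j)\|g_j\|\leq C_2(m_2d+m_d)$.
\end{proof}

We will use this in the following form. Suppose $m_k\geq\lambda k$ for some $\lambda>0$ and some $k>m_1/\lambda$. Take $v$ of least weight in the ball of radius $k$, and let $d=|v|$. Then $2\leq d\leq k$ and $m_d\geq\lambda k$. After rescaling, we obtain a self-adjoint $x\in A$ with
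\begin{equation}\label{eq:bad}
\tr(x)=0,\qquad L(x)\leq1,\qquad \dist(x,A_d)\geq\frac1{2C_2(1+m_2/\lambda)}.
\end{equation}

\section{Approximation by polynomials}\label{sec:core}

In this section we prove the following.

\begin{thm}\label{thm:core}
Assume \eqref{eq:star}. Let $b$ be hermitian with $L(b)<\infty$, and let $\delta>0$. There is a finitely supported hermitian $b'$ with $\|b-b'\|_2\leq\delta$ and $L(b')\leq L(b)+\delta$.
\end{thm}

\subsection{Cutting down to a finite subgraph}

Let $\Delta\subset\Gamma$ be a connected subgraph containing $v_0$. Let $\partial\Delta$ be the set of oriented edges which are not in $\Delta$ but have their source in $\Delta$. Let $\cF^\Delta_w\subset\cF_w$ be spanned by the paths in $\Delta$. Let $b^\Delta$ be the function which agrees with $b$ on the loops in $\Delta$ and vanishes elsewhere.

Sorting loops by their first edge outside $\Delta$, we have
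\begin{equation}\label{eq:decomp}
\cH=\cF^\Delta_{v_0}\oplus\bigoplus_{\e\in\partial\Delta}\ \bigoplus_{\omega\colon t(\e)\to v_0}\cF^\Delta_{s(\e)}\,\e\omega.
\end{equation}
The matrix $Y_{b^\Delta}$ preserves each summand. On it, $Y_{b^\Delta}$ acts as the compression of $Y_b$ to the corresponding space $\cF^\Delta_w$, and this compression is the block at $w$ of $Y_{b^\Delta}$ formed in the graph $\Delta$. Write $T^\Delta_w$ for the compression of $T_b$ to $\cF_w^\Delta$. Then
\begin{equation}\label{eq:Lsub}
L(b^\Delta)=\max\Big\{\|T^\Delta_{v_0}\|,\ \sup_{\e\in\partial\Delta}\|T^\Delta_{s(\e)}\|\Big\},
\qquad \|T^\Delta_{v_0}\|\leq L(b).
\end{equation}

\begin{lem}\label{lem:exit}
Let $L(b)<\infty$, and let $\e\in\partial\Delta$ go from $w$ to $u$. Let $\beta(\Delta,\e)$ be the sum of $|\sigma|^2|b(\sigma)|^2$ over the loops $\sigma\in\Pi_0$ which lie in $\Delta\cup\{\e,\e\op\}$ but not in $\Delta$. Then
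\[
\|T^\Delta_w\|\leq L(b)+\Big(\Big(\frac1{\mu(u)}-\frac1{\mu(w)}\Big)_+\beta(\Delta,\e)\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $z=\e\e\op$ and $\lambda=(\mu(u)/\mu(w))^{1/2}$. For paths $\rho,\tau$ in $\Delta$ from $v_0$ to $w$, let
\[
B_k(\rho,\tau)=\mu(w)^{-1/2}b(\rho z^k\tau\op).
\]
By \eqref{eq:rec} and Cauchy-Schwarz, $\sum_k|B_k(\rho,\tau)|<\infty$. Let $U_k(\theta)=\sin((k+1)\theta)/\sin\theta$ and $p_k=U_k+\lambda^{-1}U_{k-1}$. For $|l|\leq k$, the Fourier coefficient $\widehat{p_k}(l)$ is $1$ if $k-l$ is even and $\lambda^{-1}$ if $k-l$ is odd. It vanishes for $|l|>k$.

Since $\e$ is not in $\Delta$, a common suffix of $\rho z^m$ and $\tau z^n$ can extend into $\rho$ or $\tau$ only if $m=n$. Listing the common suffixes, which start alternately at $w$ and at $u$, gives
\[
Y_b(\rho z^m,\tau z^n)=\delta_{m,n}Y_b(\rho,\tau)+\sum_{k=1}^{m+n}\widehat{p_k}(m-n)B_k(\rho,\tau).
\]

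Let $f=\sum_{n\geq0}f_ne^{in\theta}$ have finitely many nonzero coefficients, all real, with $\sum f_n^2=1$. The map $\rho\mapsto\sum_nf_n\rho z^n$ is an isometry from $\cF_w^\Delta$ into $\cF_w$. Apply Lemma \ref{lem:tail}, with $\gamma=z$, to vectors in its range. The commutator with $N$ multiplies the entry above by $|\rho|-|\tau|+2(m-n)$. The part coming from $2(m-n)$ cancels, since $f_mf_n\widehat{p_k}(m-n)$ is symmetric in $m$ and $n$. We conclude that
\begin{equation}\label{eq:exit}
\Big\|T^\Delta_w+\sum_{k\geq1}\pi_k[N,B_k]\Big\|\leq L(b),\qquad
\pi_k=\int_0^{2\pi}p_k|f|^2\,\frac{d\theta}{2\pi}.
\end{equation}
By entrywise approximation, \eqref{eq:exit} remains true when $(f_n)$ is merely summable.

Take $a=\min(\lambda,\lambda^{-1})$ and
\[
f=\frac{1-e^{2i\theta}}{\sqrt2\,(1+ae^{i\theta})},
\]
which is a polynomial when $a=1$. For $a<1$ we have $|f|^2=2\sin^2\theta\sum_j(-a)^jU_j$. The $U_j$ are orthonormal for $2\sin^2\theta\,d\theta/2\pi$, so $\int U_k|f|^2\,d\theta/2\pi=(-a)^k$. By dominated convergence this also holds for $a=1$. In particular $f$ is a unit vector, and
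\[
\pi_k=(-a)^{k-1}(\lambda^{-1}-a),\qquad \sum_{k\geq1}\pi_k^2=(\lambda^{-2}-1)_+.
\]
The map $(\rho,k,\tau)\mapsto\rho z^k\tau\op$ is injective for $k\geq1$. By Cauchy-Schwarz, the squared Hilbert-Schmidt norm of the sum in \eqref{eq:exit} is at most $(\lambda^{-2}-1)_+\,\mu(w)^{-1}\beta(\Delta,\e)$, as required.
\end{proof}

\begin{prop}\label{prop:spatial}
Assume \eqref{eq:star}, and let $L(b)<\infty$. For all $R$ and $\delta>0$, there is a finite connected subgraph $\Delta$, containing the ball of radius $R$, with $L(b^\Delta)\leq L(b)+\delta$.
\end{prop}

\begin{proof}
Start with the ball of radius $R$. As long as the current subgraph $\Delta$ has an edge $\e\in\partial\Delta$ with
\[
\big(\mu(t(\e))^{-1}-\mu(s(\e))^{-1}\big)\,\beta(\Delta,\e)>\delta^2,
\]
add one such edge to $\Delta$. If the process stops, we are done by \eqref{eq:Lsub} and Lemma \ref{lem:exit}.

Suppose it does not stop. The numbers $\beta(\Delta,\e)$ at different steps involve disjoint sets of loops, so their sum is at most $\|Nb\|_2^2\leq L(b)^2$. By local finiteness, infinitely many vertices are added. Join each of them to the source of the edge by which it first entered. K\"onig's lemma then gives a path of distinct vertices $u_0,u_1,\dots$, with $|u_0|\leq R$, and numbers $\beta_i>0$ such that
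\[
\mu(u_i)^{-1}-\mu(u_{i-1})^{-1}>\delta^2/\beta_i,\qquad \sum_i\beta_i\leq L(b)^2.
\]
By Cauchy-Schwarz, $\mu(u_n)^{-1}\geq\delta^2\sum_{i\leq n}\beta_i^{-1}\geq\delta^2n^2/L(b)^2$. Since $|u_n|\leq R+n$ and $|u_n|\to\infty$, this contradicts \eqref{eq:star}.
\end{proof}

\subsection{Finite graphs}

In this subsection $\Gamma$ is finite and the weights are arbitrary. Let $\cR_0$ be the $*$-algebra generated by the $R_\e$ and the $q_w$, and let $\cJ_0$ be its ideal generated by $q_{v_0}$. Let $\cR$ and $\cJ$ be their norm closures.

The next lemma also follows from Hartglass' description of the ideals of a free graph algebra \cite{Har17}. We give a short proof by an averaging argument in the style of Powers \cite{Pow75}.

\begin{lem}\label{lem:ideal}
Every $R_\e$ belongs to $\cJ$.
\end{lem}

\begin{proof}
This is clear for edges at $v_0$. By connectedness, it suffices to show that $R_\e\in\cJ$ implies $R_{\e'}\in\cJ$ when $\e\neq\e'$ have the same source $w$. Put $h=R_\e^*R_\e$, $h'=R_{\e'}^*R_{\e'}$ and $Q=r_{\e\op}r_{\e\op}^*$. With $u=t(\e)$ and $c=r_{\e\op}r_\e$, we have on $\cF_w$
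\[
h=\mu(u)+h^\circ,\qquad h^\circ=(\mu(u)\mu(w))^{1/2}(c+c^*)+\mu(w)Q.
\]
In particular $Q^\perp h^\circ Q^\perp=0$.

Define $u'$ and $c'$ from $\e'$ in the same way. The subspace $\bigoplus_{n\geq0}c'^nQ\cF_w\cong\ell^2(\mathbb N)\otimes Q\cF_w$ reduces $h'$. On it $h'=VV^*\otimes1$, where $V=\mu(u')^{1/2}+\mu(w)^{1/2}S$ and $S$ is the unilateral shift. The operator $V^*V$ is a nonconstant affine function of $S+S^*$, so it has no eigenvalues. Hence the spectral measure $\nu$ of $VV^*$ at the first basis vector $e_0$ has no atom outside $0$.

Take a continuous partition of unity $(\chi_i)$ on $[0,\|h'\|]$ by functions supported in short intervals, of which only consecutive ones overlap. Put $f_i(t)=(t\chi_i(t))^{1/2}$ and $a_i=f_i(h')$, so that $\sum a_i^2=h'$. The vectors $f_i(VV^*)e_0$ with $i$ of a given parity are orthogonal. Therefore
\[
\Big\|\sum_ia_iQa_i\Big\|\leq2\max_i\int t\chi_i(t)\,d\nu(t),
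\]
which tends to $0$ with the mesh. Since $h^\circ=Qh^\circ+Q^\perp h^\circ Q$, Cauchy-Schwarz gives
\[
\Big\|\sum_ia_iha_i-\mu(u)h'\Big\|\leq2\|h^\circ\|\,\|h'\|^{1/2}\Big\|\sum_ia_iQa_i\Big\|^{1/2}\longrightarrow0.
\]
So $h'\in\cJ$, and hence $R_{\e'}\in\cJ$.
\end{proof}

Call a vertex $w$ \emph{critical} if $w\neq v_0$ and $\kappa_w=1$. No edge joins two critical vertices. Otherwise their weights would be equal and this edge would be the only one at either of them, so $v_0$ could not be reached.

For the rest of this subsection, fix a hermitian $b$ with $L:=L(b)<\infty$. Write $T=T_b$ and $G=G_b$; both are skew-hermitian. We denote the essential norm by $\|\cdot\|\ess$.

\begin{lem}\label{lem:noncritical}
If $w$ is not critical, then $T_w$ is bounded and $\|T_w\|\ess\leq L$.
\end{lem}

\begin{proof}
We may assume $w\neq v_0$. By \eqref{eq:Z}, $Z_w$ is bounded below on $\cF_w$ by $|1-\kappa_w^{1/2}|>0$. Also $Z_w^*Z_w\in\cJ$, by Lemma \ref{lem:ideal}. So $q_w\in\cJ$.

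By Lemma \ref{lem:right}, $[T,a]$ is Hilbert-Schmidt for all $a\in\cR_0$. Since $Tq_{v_0}$ is bounded, $Ty$ is bounded for all $y\in\cJ_0$. Choose $y\in q_w\cJ_0q_w$ such that $z=q_w-y$ has norm at most $1/2$. Then
\[
T_w-Tz^n=Ty\,(q_w+z+\dots+z^{n-1}).
\]
The rows of $T$ are square summable, because $\|Nb\|_2<\infty$. Hence $Tz^n\to0$ entrywise, and $\|T_w\|\leq2\|Ty\|$.

As $q_w$ is a projection in the closed ideal generated by $q_{v_0}$, it is a finite sum $\sum_ia_i^*a_i$ with $a_i\in q_{v_0}\cR q_w$. Each $T_{v_0}a_i-a_iT_w$ is compact. So $T_w$ equals $\sum_ia_i^*T_{v_0}a_i$ modulo compacts, and the latter has norm at most $L$.
\end{proof}

\begin{lem}\label{lem:critical}
If $w$ is critical, then $T_w$ and $G_w$ are bounded, and $\|T_w-\frac12G_w\|\ess\leq L$.
\end{lem}

\begin{proof}
Put $B=\Theta(T)_w=T_w-G_w$. It is a finite direct sum of blocks of $T$ at neighbors of $w$. By Lemma \ref{lem:noncritical}, it is bounded and $\|B\|\ess\leq L$. Let $c=c_w$ and $\gamma=\gamma_w$. Extending $b$ linearly, define matrices on $\cF_w$ by
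\[
K_m(\rho,\tau)=(|\rho|-|\tau|)\,\mu(w)^{-1/2}b(\rho\gamma^m\tau\op).
\]
Then $K_0=G_w$, and $K_m\to0$ entrywise. Since $\gamma\op=\gamma$,
\[
c^*K_m+K_mc=2K_{m+1},\qquad c^*K_mc=K_{m+2}.
\]
Since $\kappa_w=1$, \eqref{eq:rec} also gives
\[
c^*Bc=\sum_{s(\e)=w}\frac{\mu(t(\e))}{\mu(w)}\,r_\e^*Tr_\e=T_w+K_1=B+K_0+K_1.
\]
Thus $S_n:=c^{*n}Bc^n-B=\sum_{m<2n}K_m$, and
\[
S_n-\tfrac12(c^*S_n+S_nc)=K_0-K_{2n}.
\]
Let $B_\infty$ be a weak cluster point of the $c^{*n}Bc^n$. Since $c^{*n}\to0$ strongly, $\|B_\infty\|\leq\|B\|\ess\leq L$. With $S=B_\infty-B$ we obtain
\begin{equation}\label{eq:G}
G_w=S-\tfrac12(c^*S+Sc).
\end{equation}
So $G_w$ and $T_w=B+G_w$ are bounded.

Now $Z_w=1+c$, and $Br_{\e\op}R_\e=r_{\e\op}TR_\e$ for $s(\e)=w$. By Lemma \ref{lem:right}, $BZ_w=Z_wT_w$ modulo compacts. Pass to a faithful representation of the Calkin algebra of $\cF_w$, and let $e$ be the projection onto $\ker(1+c)$. This equals $\ker(1+c^*)$, as $c$ is a contraction.

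The operators $T_w$ and $B$ are skew-adjoint and are intertwined by $1+c$. So both commute with $e$, and the polar part of $1+c$ is a unitary equivalence between their restrictions to $1-e$. Hence $\|(T_w+B)(1-e)\|\leq2L$. On the other hand, \eqref{eq:G} gives $eG_we=2eSe$. Therefore
\[
e(T_w+B)e=e(2B+G_w)e=2eB_\infty e,
\]
which also has norm at most $2L$. Finally, $T_w+B=2T_w-G_w$.
\end{proof}

We can now apply the Ornstein-Uhlenbeck semigroup. The formula for $\Phi_s$ below is the rank one case of the usual formula for radial multipliers on Fock space \cite{HM12,Dep13}.

\begin{prop}\label{prop:OU}
We have $\limsup_{s\uparrow1}L(s^Nb)\leq L(b)$.
\end{prop}

\begin{proof}
Let $G^{\rm cr}$ be the sum of the blocks of $G$ at the critical vertices, and put
\[
T'=T-\tfrac12G^{\rm cr},\qquad T''=\Theta(T')+\tfrac12G^{\rm cr}.
\]
Then $T=T''+T'-\Theta(T')$. By the last two lemmas, $T$ is bounded and $\|T'\|\ess\leq L$. If $w$ is not critical, then $T''_w=\Theta(T')_w$. If $w$ is critical, then $\Theta(G^{\rm cr})_w=0$, so $T''_w=T'_w$. Hence $\|T''\|\ess\leq L$.

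For $0<s<1$ and bounded block diagonal $S$, define
\[
\Psi_s(S)=(1-s^2)\sum_{n\geq0}\Theta^n(s^NSs^N),\qquad
\Phi_s(S)=\sum_{n\geq0}\Theta^n\big(s^N(S-\Theta(S))s^N\big).
\]
The map $\Psi_s$ is completely positive, with $\Psi_s(1)=1-s^{2N+2}$. Since $s^N\Theta(S)s^N=s^2\Theta(s^NSs^N)$, we have
\[
\Phi_s(S)=s^{N+1}Ss^{N+1}+\Psi_s(S).
\]
So $\Phi_s$ is unital and completely positive. For a matrix unit $E$, the sum $\sum_n\Theta^n(E)$ is a partial isometry, so $\|\Psi_s(E)\|\leq1-s^2$. It follows that $\|\Psi_s(K)\|\to0$ as $s\uparrow1$ for every compact block diagonal $K$.

As $g_{s^Nb}=s^Ng_bs^N$, we have
\[
T_{s^Nb}=\Phi_s(T)=s^{N+1}Ts^{N+1}+\Psi_s(T'')+(1-s^2)\Phi_s(T').
\]
Given $\delta>0$, write $T''=S+K$ with both terms block diagonal, $\|S\|\leq L+\delta$ and $K$ compact. Up to an error tending to $0$ in norm, the block of $T_{s^Nb}$ at $v_0$ is that of
\[
s^{N+1}(Tq_{v_0})s^{N+1}+\Psi_s(S).
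\]
This is the image of the pair $(Tq_{v_0},S)$ under a unital completely positive map. So its norm is at most $L+\delta$.
\end{proof}

\subsection{The proofs of Theorem \ref{thm:core} and Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:core}]
If $\Delta$ contains the ball of radius $R$, then $\|b-b^\Delta\|_2\leq L(b)/R$. By Proposition \ref{prop:spatial}, we may therefore assume that $b$ is supported on the loops of a finite subgraph $\Delta$. Let $\Delta'$ be the finite graph obtained by adding $\partial\Delta$ to $\Delta$. By \eqref{eq:Lsub}, the seminorm $L$ of any function supported on the loops of $\Delta$ is the same in $\Gamma$ as in $\Delta'$.

By Proposition \ref{prop:OU} for $\Delta'$, we may replace $b$ by $s^Nb$ with $s$ close to $1$. Finally, \eqref{eq:crude} for $\Delta'$ shows that $L(P_{>k}s^Nb)\to0$ as $k\to\infty$. So we take $b'=P_{\leq k}s^Nb$ with $k$ large.
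\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:rec}, $L$ vanishes only on the scalars. The set
\[
\cB=\{x=x^*\in\cS_0:L(x)\leq1,\ \tr(x)=0\}
\]
is totally bounded in $\|\cdot\|_2$, because $\|N\widehat x\|_2\leq1$ on it and $N$ has compact resolvent. Under \eqref{eq:star}, Theorem \ref{thm:sobolev}, applied to halves of differences, shows that $\cB$ is totally bounded in norm. So (3) implies (2), and (2) clearly implies (1).

If (3) fails, there is $\lambda>0$ with $m_k\geq\lambda k$ for infinitely many $k$. Then \eqref{eq:bad} gives elements of $\cB\cap A$ at a fixed positive distance from $A_d$. Here $m_d\geq\lambda k$, so $d$ is arbitrarily large. Thus $\cB\cap A$ is not totally bounded, and (1) fails.

For the last assertion, Theorem \ref{thm:core} and a rescaling give self-adjoint polynomials with $L\leq1$ which converge to $x$ in $\|\cdot\|_2$. By Theorem \ref{thm:sobolev}, they converge in norm.
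\end{proof}

\section{Convergence for weighted pointed graphs}\label{sec:conv}

Write $\Gamma(R)$ for the ball of radius $R$ about $v_0$.

\begin{defn}[{\cite[\S3.2]{AHP22}}]
We say that $(\Gamma_n,\mu_n)\to(\Gamma,\mu)$ \emph{locally uniformly} if for each $R$ and all large $n$ there are pointed isomorphisms $\Gamma_n(R)\cong\Gamma(R)$, compatible as $R$ varies, under which $\mu_n\to\mu$ pointwise.
\end{defn}

Fix such a sequence, and identify $\Gamma_n(R_n)$ with $\Gamma(R_n)$ for some $R_n\to\infty$. For each $k$, the numbers $m_k(\Gamma_n,\mu_n)$ are bounded in $n$. So condition (3) of Theorem \ref{thm:B} is equivalent to
\begin{equation}\label{eq:uniform}
\sup_nm_k(\Gamma_n,\mu_n)=o(k).
\end{equation}

Glue $\Gamma_n$ to $\Gamma$ along their common ball, and let $\widetilde\cH_n$ be the $\ell^2$-space of the loops at $v_0$ in the resulting graph. It contains the Hilbert spaces of both spectral triples, and its number operator restricts to theirs. Formula \eqref{eq:wick} defines actions of $A(\Gamma_n,\mu_n)$ and $A(\Gamma,\mu)$ on $\widetilde\cH_n$, each with its own weights. By \eqref{eq:decomp}, these are direct sums of blocks of the actions on the respective spaces $\cF$, and they include the block at $v_0$. So they extend to faithful unital representations of the two $\rm C^*$-algebras. We measure distances between the algebras in $B(\widetilde\cH_n)$.

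For $y\in A(\Gamma,\mu)$ and large $n$, let $y^{(n)}\in A(\Gamma_n,\mu_n)$ be the polynomial with the same coefficients.

\begin{lem}\label{lem:polycont}
We have $\|y^{(n)}-y\|\to0$ and $L(y^{(n)})\to L(y)$.
\end{lem}

\begin{proof}
The first claim is immediate from \eqref{eq:wick}. For the second, apply \eqref{eq:Lsub} to a fixed ball $\Delta$ containing the loops of $y$. For large $n$, the set $\partial\Delta$ is the same in $\Gamma_n$ as in $\Gamma$. The finitely many operators in \eqref{eq:Lsub} then act on fixed Hilbert spaces, and they depend norm continuously on the weights in $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\cB_n$ and $\cB$ be the sets of self-adjoint elements of trace zero with $L\leq1$ in $\cS_0(\Gamma_n,\mu_n)$ and $\cS_0(\Gamma,\mu)$.

\smallskip\noindent
\emph{(3) implies (1) and (2).}
We claim that the Hausdorff distance between $\cB_n$ and $\cB$ tends to $0$. Fix $\eta>0$. By Theorem \ref{thm:A}, $\cB$ has a finite $\eta/2$-net consisting of polynomials with $L<1$. By Lemma \ref{lem:polycont}, $\cB$ lies in the $\eta$-neighborhood of $\cB_n$ for large $n$.

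Suppose that, along a subsequence, there are $x^{[n]}\in\cB_n$ at distance at least $\eta$ from $\cB$. Passing to a further subsequence, we may assume that their coefficients converge pointwise to a hermitian function $b$ on the loops of $\Gamma$. Each entry of $T_b$ is the limit of the corresponding entries of $[N,x^{[n]}]$. So $L(b)\leq1$.

By \eqref{eq:uniform}, Theorem \ref{thm:sobolev} provides one $\delta>0$ such that, on every $\Gamma_n$, a self-adjoint element with $L\leq2$ and $\|\cdot\|_2\leq\delta$ has norm at most $\eta/2$. By Theorem \ref{thm:core}, there is a polynomial $y\in\cB$ with $L(y)<1$ and $\|\widehat y-b\|_2<\delta$. The tails satisfy $\|P_{\geq M}\widehat{x^{[n]}}\|_2\leq1/M$ for all $n$, so
\[
\|x^{[n]}-y^{(n)}\|_2\longrightarrow\|b-\widehat y\|_2<\delta.
\]
Also $L(y^{(n)})\leq1$ for large $n$. Hence $\|x^{[n]}-y^{(n)}\|\leq\eta/2$ for large $n$. By Lemma \ref{lem:polycont}, $\|x^{[n]}-y\|<\eta$ for large $n$. This contradiction proves the claim.

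Adding scalars, we see that the Hausdorff distance between the full unit balls of $L$ also tends to $0$. If $\xi$ lies in either unit ball of $\|\cdot\|_N$, then $P_{\leq R_n}\xi$ lies in both, and it is within $1/R_n$ of $\xi$. Lemma \ref{lem:tunnel} now gives (2). Together with the last assertion of Theorem \ref{thm:A}, it also gives (1).

\smallskip\noindent
\emph{Each of (1) and (2) implies (3).}
Let $\osc(a)=\sup_{\phi,\psi}|\phi(a)-\psi(a)|=2\dist(a,\mathbb R1)$, where $\phi,\psi$ are states. Let $\nu(\eta)$ be the largest size of a subset of $\cB$ whose distinct elements satisfy $\osc(a-a')>\eta$. This is a finite, integer-valued, monotone function of $\eta>0$. By Theorem \ref{thm:A}, it is attained by polynomials with $L<1$.

Suppose that \eqref{eq:uniform} fails. Then there are $\lambda>0$, $k_j\to\infty$ and $n_j$ with $m_{k_j}(\Gamma_{n_j},\mu_{n_j})\geq\lambda k_j$. Since each $\Gamma_n$ satisfies \eqref{eq:star}, we have $n_j\to\infty$. By \eqref{eq:bad}, there are $c>0$ and polynomials $x^{[j]}\in\cB_{n_j}$ at distance at least $c$ from $A_{d_j}(\Gamma_{n_j},\mu_{n_j})$. Here $d_j\to\infty$, because $m_{d_j}(\Gamma_{n_j},\mu_{n_j})\geq\lambda k_j$.

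Choose $\eta\in(0,c)$ near which $\nu$ is constant, and choose polynomials with $L<1$ which realize $\nu(\eta)$. Transfer them to $\Gamma_{n_j}$ and adjoin $x^{[j]}$. By Lemma \ref{lem:polycont}, for large $j$ this gives $\nu(\eta)+1$ polynomials in $\cB_{n_j}$ whose mutual $\osc$-distances exceed $\eta$.

Under either (1) or (2), there are Lip-norms $\mathsf T_j$ having the two Lip-norms as quotients, for which the two state spaces are at Hausdorff distance $\delta_j\to0$. If an element $a$ in the domain of $\mathsf T_j$ has images $a_1$ and $a_2$, then
\[
|\osc(a_1)-\osc(a_2)|\leq2\delta_j\mathsf T_j(a).
\]
Lift our $\nu(\eta)+1$ polynomials to elements with $\mathsf T_j\leq1+1/j$, and map the lifts to $\cS_0(\Gamma,\mu)$. Then rescale them and subtract their traces. We obtain $\nu(\eta)+1$ elements of $\cB$ with mutual $\osc$-distances at least $\eta-o(1)$. This contradicts the choice of $\eta$.
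\end{proof}

\begin{exs}
The graphs below satisfy $\kappa_w>1$ at every vertex, which is the simplicity condition assumed in \cite{AHP22}. So that condition implies neither the compactness nor the convergence.
\begin{enumerate}[(1)]
\item Take the half-line $v_0,v_1,\dots$ with a loop at $v_0$, and let $\mu(v_k)=(k+1)^{-\alpha}$ with $\alpha\geq0$. Then $L$ is a Lip-norm exactly when $\alpha<2$.
\item Let $\Gamma_n$ be the part of the same graph up to $v_n$, where $n\geq2$. Give all vertices weight $1$, except that $\mu_n(v_n)=t_n\in(0,1)$. These graphs converge locally uniformly to the half-line with $\alpha=0$. The quantum metric spaces converge to that of the limit exactly when $n^2t_n\to\infty$.
\end{enumerate}
\end{exs}

\section{Application to subfactor theory}

Let $\mathcal P_\bullet$ be a factor planar algebra. Let $(\Gamma,\mu)$ be its principal graph, pointed at the unit object and weighted by quantum dimensions. Its GJS $\rm C^*$-algebra is isomorphic to $\cS_0(\Gamma,\mu)$ \cite[Cor.~3.4]{HP14}. As in \cite[\S4]{AHP22}, its canonical spectral triple is the one given by the number operator.

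\begin{proof}[Proof of Corollary \ref{cor:C}]
Quantum dimensions are at least $1$, so condition (3) of Theorem \ref{thm:B} holds along every convergent sequence of principal graphs. This proves the first assertion.

The Temperley-Lieb-Jones planar algebra with loop parameter $\delta$ has principal graph $A_{n-1}$ if $\delta=2\cos(\pi/n)$, and $A_\infty$ if $\delta\geq2$. In both cases the weights are given by $\mu(v_0)=1$, $\mu(v_1)=\delta$ and $\mu(v_{k+1})=\delta\mu(v_k)-\mu(v_{k-1})$. Each of them is thus a fixed polynomial in $\delta$. The values $2\cos(\pi/n)$ are isolated and accumulate only at $2$. So a convergent sequence of parameters gives a locally uniformly convergent sequence of graphs, and the first assertion applies.
\end{proof}

\end{document}
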